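\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ovl}{\overline}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Algebraic approximation on singular real algebraic sets]{Algebraic approximation of holomorphic maps on singular real algebraic sets}
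\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which irreducible germs of real algebraic hypersurfaces of $\C^N$, with arbitrary singularities, have the Nash-Artin approximation Property. More generally, we do so for all irreducible generic germs whose general CR orbits have codimension at most one. The property fails exactly when the germ has a real algebroid first integral but no single valued one. It follows that biholomorphic equivalence implies algebraic equivalence for large classes of singular and CR-singular germs. This implication, known for all smooth hypersurfaces, turns out to be false for singular ones: we give a continuum of biholomorphic irreducible hypersurfaces of $\C^2$, no two of which are algebraically equivalent.
\end{abstract}

\maketitle

\section{Introduction}
When two germs of real algebraic subsets of $\C^N$ are biholomorphic, one would like to know whether some biholomorphism between them is given by algebraic power series. For Levi nondegenerate hypersurfaces every biholomorphism is algebraic, by a theorem of S. Webster \cite{We}, later extended to holomorphically nondegenerate minimal generic manifolds \cite{BER96}. In general there may be many transcendental biholomorphisms, and the existence of an algebraic one was asked in \cite{BER}. The answer is positive for all smooth hypersurfaces \cite{BMR}.

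N. Mir \cite{Mi12} introduced a stronger property of a germ $M$, the Nash-Artin approximation Property: the holomorphic solutions of any system of real polynomial equations along $M$ are limits of algebraic solutions. It holds for connected CR-manifolds that are minimal at some point, by the work of F. Meylan, N. Mir and D. Zaitsev (see \cite{MMZ} and the introduction of \cite{Mi12}), and for CR-manifolds whose orbits have constant dimension \cite{Mi12}. In particular it holds for smooth hypersurfaces. Outside the CR setting, the results known to us are counterexamples. G. Rond found Bishop surfaces without this property \cite{Ro19}, and then Bishop surfaces that are biholomorphic but not algebraically equivalent \cite{Ro25}. This raises the question of which singularities are compatible with algebraic approximation.

We answer this question for all irreducible real hypersurfaces, and more generally for all irreducible generic germs whose general CR orbits have codimension $e\leq 1$. No assumption is made on the singularities or on the CR-singularities. There is exactly one obstruction: a real valued function on $M$ that extends to $\C^N$ as a bounded multivalued algebraic function, while no such function extends holomorphically (Theorem \ref{main}). The surfaces of \cite{Ro19} show that this criterion stops being valid at $e=2$. For arbitrary $e$ we prove a sufficient condition (Theorem \ref{flat}), which extends Mir's theorem to singular sets. We do not treat all CR-manifolds.

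There are consequences of both signs for the equivalence problem. Biholomorphic, and even formal, equivalence implies algebraic equivalence for every irreducible hypersurface that is not Levi-flat, and for every CR-singular submanifold of codimension two whose mixed quadratic part has rank at least two (Corollary \ref{cor}). For formal equivalences between smooth hypersurfaces of $\C^2$ this was proved in \cite{KLS}. On the other hand, the theorem of \cite{BMR} fails for singular Levi-flat hypersurfaces of $\C^2$ (Theorem \ref{cubic}).

The positive results follow the plan of \cite{MMZ,LM,Mi12}, where the problem is reduced to the approximation theorems of Artin and Popescu. The reduction in these papers uses the Segre sets of a CR point, and we replace it by an argument in the function field of $M$. The negative results come from the branches of a multivalued first integral. Such first integrals are familiar for singular Levi-flat hypersurfaces \cite{Br,SS}. We show that independent branches encode a differential equation, and that dependent branches encode a nonlinear difference equation having convergent solutions but no algebraic one.

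\section{The Nash-Artin approximation Property}\label{NA}
We write $\C\langle z\rangle\subset\C\{z\}\subset\C[[z]]$ for the rings of algebraic, convergent and formal power series, and $\C((z))$ for the fraction field of the last one. The series $\ovl f$ is obtained by conjugating the coefficients of $f$. Limits are taken in the Krull topology, and $\td$ denotes the transcendence degree.

A \emph{real algebraic germ} $M$ is a germ at $0$ of a real analytic subset of $\C^N$ contained in a real algebraic set of the same dimension $m$. It is \emph{generic} if no nonzero holomorphic germ vanishes on it. \emph{We always assume that $M$ is generic, and irreducible as a real analytic germ.} Hypersurfaces are automatically generic. Near a general point of its $m$-dimensional part, $M$ is a generic CR-manifold. We denote by $e$ the codimension in $M$ of the CR orbit of such a point. For a hypersurface, $e=1$ if it is Levi-flat and $e=0$ otherwise.

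Let $I\subset\C\{z,\zeta\}$ be the prime ideal of the series $f$ such that $f(z,\ovl z)=0$ on $M$. We set
$$R=\C[[z,\zeta]]/I\C[[z,\zeta]],\qquad \Omega=\Frac R.$$
By standard consequences of Artin's theorem \cite{Ar}, $R$ is a domain of dimension $m$, and $\Frac(\C\{z,\zeta\}/I)$ is algebraically closed in $\Omega$. The formula $f^*(z,\zeta)=\ovl f(\zeta,z)$ defines an antilinear involution of $R$ and of $\Omega$. Its fixed elements are called \emph{real}. A convergent series is real if and only if it is real valued on $M$.

\begin{defi}\cite{Mi12,Ro19}
The germ $M$ has the \emph{Nash-Artin approximation Property} if, for every finite system $\mathcal P$ of complex polynomials, every $h\in\C\{z\}^{N'}$ satisfying
\begin{equation}\label{sys}
\mathcal P(z,\zeta,h,h^*)=0\quad\text{in }R
\end{equation}
is the limit of a sequence of solutions $h_c\in\C\langle z\rangle^{N'}$ of \eqref{sys}. It has the \emph{formal} Nash-Artin approximation Property if this holds for all solutions $h\in\C[[z]]^{N'}$.
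\end{defi}

For convergent $h$, \eqref{sys} says that the graph of $h$ over $M$ lies in the real algebraic set $\{\mathcal P(z,\ovl z,w,\ovl w)=0\}$.

\begin{defi}
A \emph{real algebroid function} on $M$ is a real element $t\in\Omega$ that is a root of a monic polynomial with coefficients in $\C\langle z\rangle$.
\end{defi}

Such a $t$ is a quotient of real analytic functions on $M$, and it is real analytic if $M$ is smooth. It is constant along the general CR orbits.

\begin{thm}\label{main}
Assume that $e\leq1$; for instance, $M$ may be any irreducible germ of real algebraic hypersurface. The following are equivalent:
\begin{itemize}
\item[i)] $M$ has the Nash-Artin approximation Property;
\item[ii)] $M$ has the formal Nash-Artin approximation Property;
\item[iii)] either every real algebroid function on $M$ is constant, or some nonconstant $F\in\C\langle z\rangle$ is real valued on $M$.
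\end{itemize}
\end{thm}

\begin{thm}\label{flat}
Let $e\geq0$ be arbitrary. Assume that there is $F\in\C\langle z\rangle^e$ with $F(0)=0$, $F(M)\subset\R^e$ and $\dim_\C F^{-1}(0)=N-e$. Then $M$ has the formal Nash-Artin approximation Property.
\end{thm}

\begin{rem}
The assumption of Theorem \ref{flat} is empty if $e=0$. For generic CR-manifolds of constant orbit dimension it holds with a submersion $F$ \cite[Lemma 3.4.1]{BER96}.

Condition iii) fails for the cusp $\{t^2+it^3\mid t\in\R\}\subset\C$. Indeed $t$ is algebroid, while $F=cz^\nu+\cdots$, with $c\neq0$ and $\nu\geq1$, restricts to $ct^{2\nu}+ic\nu t^{2\nu+1}+\cdots$, which is not real. The surfaces of \cite{Ro19} have $e=2$ and satisfy iii) but not i).
\end{rem}

\begin{cor}\label{cor}
Assume that $M$ satisfies the assumption of Theorem \ref{flat}, or that $e\leq 1$ and iii) holds. Then every real algebraic germ $M'$ that is biholomorphically or formally equivalent to $M$ is algebraically equivalent to $M$. This applies when $M$ is:
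\begin{itemize}
\item[a)] an irreducible hypersurface that is not Levi-flat;
\item[b)] the germ, at any point, of a connected real algebraic manifold that is generic and minimal somewhere;
\item[c)] a real algebraic submanifold of $\C^{n+1}$ given by
$$w=\sum a_{jl}z_j\ovl z_l+q_1(z)+q_2(\ovl z)+O(|z|^3),$$
where $q_1,q_2$ are quadratic forms and $(a_{jl})$ has rank at least $2$.
\end{itemize}
\end{cor}

\begin{proof}
Let $H$ be a formal equivalence and $Z$ the real Zariski closure of $M'$. Then $M'$ is an irreducible component of the $m$-dimensional analytic germ $(Z,0)$. Choose a real analytic germ $\delta$ vanishing on the other components but not on $M'$. By the theorems, $H$ is a limit of algebraic maps $H_c$ sending $M$ into $Z$. For large $c$, $H_c$ is invertible and $\delta(H_c,H_c^*)\neq0$ in $R$. So $H_c(M)$ is an irreducible component of $(Z,0)$, and it is $M'$.

In cases a) and b) we have $e=0$. In case c), $M$ is not Levi-flat, since Levi-flatness forces $(a_{jl})$ to have rank at most $1$ \cite{GL}. Hence $e\leq1$. By \cite[Theorem 1.1]{LNR}, the rank condition implies that every real analytic germ on $M$ that is CR at the CR points extends holomorphically. So real algebroid functions belong to $\C\langle z\rangle$, and iii) holds.
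\end{proof}

We will often have to preserve more equations than those we started with. Let $a$ be a finite tuple in a Noetherian local domain $A$, and $\Lambda$ a subfield of $\Frac A$. A \emph{$\Lambda$-approximation} of $a$ is a sequence $a_c\to a$ in $A$ such that, for all large $c$, $a_c$ satisfies all the polynomial relations of $a$ over $\Lambda$.

\begin{lem}\label{spec}
\begin{itemize}
\item[i)] If $\Lambda\subset\Lambda'\subset\Frac A$ and $\td(a/\Lambda)=\td(a/\Lambda')$, every $\Lambda$-approximation of $a$ is a $\Lambda'$-approximation.
\item[ii)] Let $(b_c,a_c)$ and $(b_c,a'_c)$ be $\Lambda$-approximations of $(b,a)$ and $(b,a')$. If $\td(a/\Lambda(b,a'))=\td(a/\Lambda(b))$, then $(b_c,a_c,a'_c)$ is a $\Lambda$-approximation of $(b,a,a')$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\p$ be the prime ideal of the relations to be preserved, and $J\subset\p$ the ideal generated by those known to be preserved. Then $\p$ is minimal over $J$. In i), this is because both ideals have dimension $\td(a/\Lambda)$. In ii), the primes between $J$ and $\p$ lie over the ideal of relations of $b$. So they are primes of $\Lambda(b)[a]\otimes_{\Lambda(b)}\Lambda(b)[a']$, a ring of dimension $\td(a,a'/\Lambda(b))$.

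Hence $\delta\p\subset\sqrt J$ for some polynomial $\delta\notin\p$. As $\delta$ is nonzero at the limit, it is nonzero at the $c$-th term for large $c$, by Krull's intersection theorem. This term is then a zero of $\p$.
\end{proof}

\section{The field of first integrals}
Let $k$ be the algebraic closure of $\C(z,\zeta)$ in $\Omega$. Choose linear forms $y_1,\ldots,y_m$ in $(z,\zeta)$ such that $R$ is finite over $\C[[y]]$. Since $M$ is real algebraic, $y$ is a transcendence basis of $k$. The $\partial/\partial y_j$ extend uniquely to $\Omega$. Their $k$-span $\D$ is identified, by restriction, with the Lie algebra of all $\C$-derivations of $k$. So the partial derivatives with respect to any transcendence basis of $k$ form a commuting basis of $\D$.

An element of $\D$ maps any finite $R$-algebra $R'\subset\Omega$ into a finite $R'$-module. Thus it is continuous on $R'$, and obeys the chain rule for formal power series. Conversely, a derivation of $\Omega$ that preserves $k$ and obeys the chain rule lies in $\D$. In particular $\D$ is stable under conjugation by $*$.

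As $M$ is generic, we may number the coordinates so that $(z,\zeta')$ is a transcendence basis of $k$, where $\zeta'=(\zeta_1,\ldots,\zeta_n)$ and $n=m-N$. The kernel of $\C[[z]]\to R$ is stable under the $\partial/\partial z_i$, so it is zero. We set $K=\C((z))\subset\Omega$.

The derivations $L_j=\partial/\partial\zeta_j$, $1\leq j\leq n$, are the CR vector fields of $M$. Let $L_j^*$ be their conjugates, and $\g$ the smallest $k$-subspace of $\D$ that contains the $L_j$, $L_j^*$ and is closed under brackets. At a general point, $\g$ is the complexified tangent space of the CR orbit, so
$$\rho:=\dim_k\g=m-e.$$
Let $C\subset\Omega$ be the common kernel of the $L_j$. It contains $K$, and $\zeta'$ is algebraically independent over $C$. The field of \emph{first integrals} $T=C\cap C^*$ is the common kernel of $\g$. Both $C$ and $T$ are algebraically closed in $\Omega$, and every real element of $C$ lies in $T$. The $\partial/\partial z_i$ and the $L_j$ preserve $K$ and $C$. Hence the composite fields $Kk$, $Ck$ and $C^*k$ are stable under $\D$.

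We will use the following classical fact, proved by differentiating a shortest linear relation: if $\Omega_0$ is the common kernel of a set of derivations of $\Omega$, and $E$ is a subfield stable under them, then
\begin{equation}\label{const}
E\text{ and }\Omega_0\text{ are linearly disjoint over }E\cap\Omega_0.
\end{equation}

The next lemma is a version for fields of the propagation of algebraicity along Segre sets \cite{BER96}.

\begin{lem}\label{orbit}
Let $E$ be a $\D$-stable field with $k\subset E\subset Ck\cap C^*k$. Then $\td(E/E\cap T)\leq\rho$.
\end{lem}

\begin{proof}
If $n=0$ then $T=\Omega$, so we assume that $n>0$. Every $u\in E$ is algebraic over $C(\zeta')$, hence over $(C\cap E)(\zeta')$ by \eqref{const}. The homomorphism $\exp(sL_j):E\to E[[s]]$ fixes $C\cap E$ and translates $\zeta_j$ by $s$. So $\exp(sL_j)u$ is algebraic over $E(s)$. The same holds for $L_j^*$.

Let $D_1,D_2,\ldots$ run periodically through the $L_j$ and $L_j^*$. Consider the automorphism
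$$\Phi_r=\exp(s_rD_r)\cdots\exp(s_1D_1)$$
of $E[[s]]$, where now $s=(s_1,\ldots,s_r)$. By induction on $r$, $\Phi_r(u)$ is algebraic over $E(s)$ for every $u\in E$. Moreover
$$\frac{\partial\Phi_r(u)}{\partial s_j}=\Phi_r(X_ju),\qquad X_j=\exp(-s_1\ad D_1)\cdots\exp(-s_{j-1}\ad D_{j-1})D_j,$$
and $X_j$ belongs to $\g[[s]]$, a free $k[[s]]$-module of rank $\rho$.

Let $u=(u_0,\ldots,u_\rho)\in E^{\rho+1}$. The algebraic series $\Phi_r(u_i)$ have a Jacobian matrix of rank at most $\rho$. So the prime ideal $\p_r\subset E[Y_0,\ldots,Y_\rho]$ of their relations is nonzero. Setting $s_{r+1}=0$ gives $\p_{r+1}\subset\p_r$. A descending chain of primes in this ring is stationary, so some nonzero polynomial $\sum c_\alpha Y^\alpha$ lies in all the $\p_r$. Expanding in $s$, we get
\begin{equation}\label{words}
\sum_\alpha c_\alpha\,\theta(u^\alpha)=0\quad\text{for every word $\theta$ in the $L_j$, $L_j^*$,}
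\end{equation}
including the empty word. Take a nonzero solution $(c_\alpha)$ of \eqref{words} in $E$ with minimal support and with one entry equal to $1$. Applying $D_i$ to \eqref{words} shows that $(D_ic_\alpha)$ is a solution with smaller support. So all $c_\alpha$ lie in $E\cap T$, and the $u_i$ are algebraically dependent over this field.
\end{proof}

\begin{prop}\label{indep}
The field $T_1=T\cap Kk$ is algebraic over $K$, and
$$\td(h/C^*k)=\td(h/T_1k)$$
for every finite tuple $h$ in $K$.
\end{prop}

\begin{proof}
An element of $T_1$ lies in $C$ and is algebraic over $K(\zeta')$. As $\zeta'$ is algebraically independent over $C$, it is algebraic over $K$.

Set $E=Ck\cap C^*k$. Since $\g$ provides $\rho$ independent $T$-derivations of $Tk$, we have $\td(Tk/T)\geq\rho$. So $E$ is algebraic over $Tk$, by Lemma \ref{orbit}. By \eqref{const} applied to the $L_j$, we have $\td(h/C^*k)=\td(h/C\cap C^*k)$. The inclusions $C\cap C^*k\subset E\subset C^*k$ show that this number equals $\td(h/E)=\td(h/Tk)$. Finally $Kk$ and $T$ are linearly disjoint over $T_1$ by \eqref{const}, so $\td(h/Tk)=\td(h/T_1k)$.
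\end{proof}

Thus the relations between $h$ and $h^*$ are governed by $T_1$. The next two lemmas describe this field.

\begin{lem}\label{param}
Let $x=(x',x'')$ be algebraically independent elements of $k$ lying in the maximal ideal of a finite $R$-subalgebra of $\Omega$, with $x'\in T^e$. Then $\C((x'))\subset T$. If $u\in T$ is algebraic over $\C((x))$, its minimal polynomial has coefficients in $\C((x'))$.
\end{lem}

\begin{proof}
Complete $x$ to a transcendence basis of $k$. By the chain rule, $\C[[x]]$ embeds in $\Omega$ and $\C((x'))\subset T$. By dimension, $\g$ is the annihilator of $x'$ in $\D$, so it contains the $\partial/\partial x''_j$. These derivations preserve $\C((x))$ and kill $u$. Hence they kill the coefficients of its minimal polynomial.
\end{proof}

\begin{lem}\label{dicr}
If $e=1$ and every real algebroid function on $M$ is constant, then $T_1\subset k$.
\end{lem}

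\begin{proof}
By Lemma \ref{orbit} with $E=k$, there is a nonconstant $x\in k\cap T$. Taking its real or imaginary part, we may assume that $x$ is real. Let $u\in T_1$. Both $x$ and $u$ are algebraic over $K$. They are killed by the hyperplane $\g$ of $\D$, so their Jacobian matrix with respect to $z$ has rank at most one.

Let $B$ be the integral closure of $\C[[z]]$ in $K(x,u)$, a complete normal local domain. If $x\in B$, the coefficients of its minimal polynomial over $K$ lie in $\C[[z]]$ and are algebraic, so $x$ is algebroid. Hence $x\notin B$, and likewise $1/x\notin B$.

By Hironaka's theorem there is a projective birational morphism $Y\to\operatorname{Spec}B$, with $Y$ regular, such that the closed fiber is a divisor and $x$ defines a morphism $Y\to\mathbb P^1$. If $x$ were constant on the closed fiber, then $x$ or $1/x$ would have no pole on $Y$, and would lie in $B$. This fiber is connected, so $x$ is nonconstant on one of its components $D$, a complex projective variety.

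At a general closed point $p\in D$, complete $x-x(p)$ to a regular system of parameters of $Y$ whose last element is an equation of $D$. Replacing $u$ by $1/u$ if necessary, we may assume that $u$ is regular at $p$. By the chain rule, the Jacobian matrix of $(x,u)$ with respect to these parameters has rank one. So $u\in\C[[x-x(p)]]$. The rational functions $x|_D$ and $u|_D$ therefore have dependent differentials, and they satisfy a nontrivial polynomial relation over $\C$. Restriction to $D$ is injective on $\C[[x-x(p)]]$, so $x$ and $u$ satisfy the same relation. Thus $u\in k$.
\end{proof}

\section{Construction of algebraic solutions}
We use Popescu's nested approximation theorem (\cite{Po}, see also \cite[Section 2]{Mi12}) in the following form. Consider a polynomial system over $\R\langle\tau,z\rangle$, and a solution in $\R[[\tau,z]]$ some of whose components depend only on $\tau$. Then this solution is a limit of algebraic solutions in which the same components depend only on $\tau$.

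\begin{prop}\label{approx}
Let $F\in\C\langle z\rangle^r$, $r\geq0$, be real valued on $M$, with $F(0)=0$. If $T_1$ is algebraic over the field $\Lambda$ generated by $k$ and $\C[[F]]$, then $M$ has the formal Nash-Artin approximation Property.
\end{prop}

\begin{proof}
Let $h\in\C[[z]]^{N'}$. Choose a finite tuple $b$ in $\R[[\tau_1,\ldots,\tau_r]]$ such that $\beta=b(F)$ satisfies $\td(h/k(\beta))=\td(h/\Lambda)$. The components of $\beta=\beta^*$ and of $h^*$ lie in $C^*$. By Proposition \ref{indep},
\begin{equation}\label{tds}
\td(h/k(\beta))\leq\td(h/T_1k)=\td(h/C^*k)\leq\td(h/k(\beta,h^*)),
\end{equation}
so all these numbers are equal.

Let $P_i\in\C[z,U,Y]$ generate the ideal of relations of $(\beta,h)$ over $\C(z)$. There are formal series $q_{ij}$ such that
$$P_i(z,b(\tau),h(z))=\sum_j(\tau_j-F_j(z))\,q_{ij}(\tau,z).$$
Separate the real and imaginary parts of all coefficients, apply Popescu's theorem, and substitute $\tau=F(z)$. We obtain a $\C(z)$-approximation $(\beta_c,h_c)$ of $(\beta,h)$, where $h_c$ is algebraic and $\beta_c=b_c(F)$ with $b_c$ having real coefficients.

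Since $\zeta'$ is algebraically independent over $K$, we have $\td(\beta,h/k)=\td(\beta,h/\C(z))$. So $(\beta_c,h_c)$ is a $k$-approximation, by Lemma \ref{spec} i). As $\beta_c$ is real, $(\beta_c,h_c^*)$ is a $k$-approximation of $(\beta,h^*)$. By \eqref{tds} and Lemma \ref{spec} ii), $(h_c,h_c^*)$ is a $k$-approximation of $(h,h^*)$. Hence, for large $c$, $h_c$ solves every system \eqref{sys} solved by $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
The components of $F$ lie in $T$. Choose linear forms $\ell=(\ell_1,\ldots,\ell_{N-e})$ such that $(F,\ell)$ is a system of parameters of $\C[[z]]$. Then $K$, and hence $T_1$, is algebraic over $\C((F,\ell))$. By Lemma \ref{param}, $T_1$ is algebraic over $\C((F))$, and Proposition \ref{approx} applies.
\end{proof}

We can now prove iii)$\Rightarrow$ii) in Theorem \ref{main}. If $e=0$, or if $e=1$ and some nonconstant $F\in\C\langle z\rangle$ is real, we apply Theorem \ref{flat}, to $F-F(0)$ in the second case. Otherwise we apply Lemma \ref{dicr} and Proposition \ref{approx} with $r=0$. The implication ii)$\Rightarrow$i) is obvious. The next two sections prove i)$\Rightarrow$iii).

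\section{A difference equation without algebraic solutions}
In this section $x$ is a single variable.

\begin{prop}\label{diff}
Let $\sigma=x+O(x^2)$ be an algebraic power series different from $x$. There is $a\in\C^*$ such that, with $r=\sqrt{1-x/a}=1+O(x)$, the equation
\begin{equation}\label{eqd}
u\cdot(u\circ\sigma)-r=v\circ\sigma-v
\end{equation}
has a solution $(u,v)$ in $\C\{x\}^2$, but none in $\C\langle x\rangle^2$.
\end{prop}

This follows from the next two lemmas.

\begin{lem}
If $|a|$ is large enough, \eqref{eqd} has a convergent solution.
\end{lem}

\begin{proof}
Let $W$ be a disc centered at $0$, so small that $\sigma^{-1}$ is univalent near $\ovl W$ and $W'=\sigma^{-1}(W)$ is convex. By the Schwarz lemma $W\neq W'$, so the analytic curves $\partial W$ and $\partial W'$ meet in a finite set $Z$. Let $\mathcal H(W)$ be the Banach space of the $\frac12$-H\"older functions on $\ovl W$ that are holomorphic in $W$, and define $\mathcal H(W')$ in the same way.

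For $p,p'\in\mathcal H(W)$, consider $f=p\cdot(p'\circ\sigma)$ on $\ovl W\cap\ovl{W'}$, and its Lagrange interpolation polynomial $f_0$ on $Z$. Cauchy's formula on $W\cap W'$ gives $f-f_0=f_1+f_2$, where $f_1$ and $f_2$ are the Cauchy integrals of $f-f_0$ over $\partial W\cap W'$ and $\partial W'\cap W$. The two densities vanish on $Z$, so their extensions by zero to $\partial W$ and $\partial W'$ are H\"older. The Cauchy integral over a smooth Jordan curve is bounded in H\"older norms (Plemelj-Privalov). Thus $f_1\in\mathcal H(W)$, $f_2\in\mathcal H(W')$, and
$$B(p,p')=f_0+f_1+f_2\circ\sigma^{-1}$$
defines a bounded bilinear map $\mathcal H(W)^2\to\mathcal H(W)$. With $w=f_2\circ\sigma^{-1}$, we have $f-B(p,p')=w\circ\sigma-w$ near $0$.

When $|a|$ is large, $r-1$ is small in $\mathcal H(W)$. The contraction principle then gives $p\in\mathcal H(W)$ with $2p+B(p,p)=r-1$. For $u=1+p$ we get
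$$u\cdot(u\circ\sigma)-r=(p\circ\sigma-p)+\big(p\cdot(p\circ\sigma)-B(p,p)\big).$$
So \eqref{eqd} holds with $v=p+w$, where $w$ is associated with $(p,p)$.
\end{proof}

\begin{lem}
For $a$ outside a countable set, \eqref{eqd} has no algebraic solution.
\end{lem}

\begin{proof}
Let $\LL\supset\C\langle x\rangle$ be an algebraic closure of $\C(x)$. Extend $f\mapsto f\circ\sigma$ to an automorphism of $\LL$, still denoted by $\sigma$. Since $\sigma$ has infinite order, the elements $x_j=\sigma^j x$, $j\in\Z$, are distinct. They generate over $\C$ a field $\LL_0$ with $\sigma\LL_0=\LL_0$.

For $f\in\LL^*$, let $Q_f(x,Y)$ be its monic minimal polynomial over $\C(x)$. Let $S(f)\subset\C$ be the finite set where $Q_f$ has a pole, a multiple root or a zero root. We choose $a$ outside all the $S(x_j)$ and $S(x_j-x_l)$, $j\neq l$, and we embed $\LL$ over $\C(x)$ in the field of Puiseux series in $x-a$. The $x_j$ then lie in $\C[[x-a]]$, and their constant terms $a_j$ are distinct.

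The monodromy around $a$ is an element of $\operatorname{Gal}(\LL/\LL_0)$. Let $G_0$ be the normal subgroup that it generates. The subgroups $G_j=\sigma^jG_0\sigma^{-j}$ are normal too, so the fixed field of each of them is stable under all the others. Set
$$\supp f=\{j\in\Z\mid G_j\text{ does not fix }f\}.$$
Then $\supp\sigma f=\supp f+1$. If $a_{-j}\notin S(f)$, all the roots of $Q_f(x_{-j},Y)$ lie in $\C[[x-a]]$. These include all the conjugates of $\sigma^{-j}f$ over $\LL_0$, so $j\notin\supp f$. Hence supports are finite. As $S(r)=\{a_0\}$ and the monodromy sends $r$ to $-r$, we have $\supp r=\{0\}$. Note also that
\begin{equation}\label{ends}
\text{if }\supp v\neq\emptyset,\text{ then }\min\supp v\text{ and }1+\max\supp v\text{ lie in }\supp(\sigma v-v).
\end{equation}

Assume that $u\,\sigma u-r=\sigma v-v$ in $\LL$. If $\supp u=\emptyset$, the left side has support $\{0\}$, which contradicts \eqref{ends}. So let $i\leq j$ be the extreme elements of $\supp u$. The element $\sigma^ir-r$ is of the form $\sigma w-w$. After changing $v$, we thus have
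$$u\,\sigma u=\sigma^ir+\sigma v-v.$$
By \eqref{ends}, $\supp v\subset[i,j]$. Choose $\gamma\in G_i$ moving $u$ and $\gamma'\in G_{j+1}$ moving $\sigma u$. The operator $(\gamma-1)(\gamma'-1)$ kills the fixed fields of $G_{j+1}$ and of $G_i$. So it kills $\sigma^ir$, $v$ and $\sigma v$. But $G_{j+1}$ fixes $u$, while $G_i$ fixes $\sigma u$ and $\gamma'\sigma u$. Therefore
$$(\gamma-1)(\gamma'-1)(u\,\sigma u)=(\gamma u-u)(\gamma'\sigma u-\sigma u)\neq0,$$
a contradiction.
\end{proof}

\section{Multivalued first integrals}
We assume that $e\leq 1$, that $M$ has the Nash-Artin approximation Property, and that $t$ is a nonconstant real algebroid function. We have to find a nonconstant real element of $\C\langle z\rangle$.

Being real and algebraic over $K$, $t$ lies in $T$. So $e=1$, and $k\cap T$ has transcendence degree one. After subtracting a real constant, $t$ is in the maximal ideal of the complete local domain $R[t]$. Complete it to a system of parameters by linear forms in $(z,\zeta)$. By Lemma \ref{param}, the elements of $T$ are algebraic of bounded degree over $\C((t))$. By Puiseux's theorem, $T$ is generated over $\C((t))$ by a root $t'$ of $t$. Since $t'^*/t'$ is a root of unity, a constant multiple of $t'$ is real, and it is algebroid. So we may assume that
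$$T=\C((t)).$$
Let $P(z,X)=X^d+a_1X^{d-1}+\cdots+a_d$ be the minimal polynomial of $t$ over $K$. Its coefficients lie in $\C\langle z\rangle$, and $a_d\neq0$. They vanish at $0$, because $\C[[z]][t]$ is local and $t$ is not a unit. Let $t=t_1,\ldots,t_d$ be the roots of $P$ in an algebraic closure of $K(t)$.

The next lemma allows unknown functions of one variable in our equations.

\begin{lem}\label{transfer}
Let $A$ be a domain that is a finite extension of $\C[[z]]$ containing the $t_i$, and let $k_A$ be the algebraic closure of $\C(z)$ in $\Frac A$. Let $u$ and $g$ be finite tuples in $\C\{X\}$ and $\C\{z\}$. There are tuples $u_c$ in $\C\langle X\rangle$ and $g_c$ in $\C\langle z\rangle$ such that $(u_c(t_i),\ovl u_c(t_i),g_c)_{i\leq d}$ is a $k_A$-approximation of $(u(t_i),\ovl u(t_i),g)_{i\leq d}$.
\end{lem}

\begin{proof}
We may assume that $u$ has real coefficients. Weierstrass division by $P$ gives convergent $h_j(z)$ such that $u(t_i)=\sum_{j<d}h_jt_i^j$ for all $i$. Set $h=(h_0,\ldots,h_{d-1},g)$. The Nash-Artin approximation Property provides algebraic $h_c=(h_{c,0},\ldots,h_{c,d-1},g_c)$ such that $(h_c,h_c^*)$ is a $\C(z,\zeta)$-approximation of $(h,h^*)$. It is a $k$-approximation by Lemma \ref{spec} i).

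In particular the relation $\sum(h_j-h_j^*)t^j=0$ is preserved for large $c$. So the components of $\sum h_{c,j}t^j$ are real elements of $C$, and they lie in $T=\C((t))$. Since $t$ is not a unit of $\C[[z]][t]$, this sum equals $u_c(t)$ for a tuple $u_c$ in $\R[[X]]$. It is algebraic, because the components of $u_c(t)$ lie in $k\cap T$.

The isomorphisms $\C[[z]][t]\simeq\C[[z]][t_i]$ give $u_c(t_i)=\sum h_{c,j}t_i^j$ for all $i$. Finally $h_c$ is a $\C(z)$-approximation of $h$ in $A$, hence a $k_A$-approximation.
\end{proof}

In the next proof, separated variables are used to express a derivative. This is in the spirit of Becker's counterexample to approximation with constraints \cite{Be}.

\begin{lem}\label{web}
All the $t_i$ are algebraic over $\C(t)$.
\end{lem}

\begin{proof}
Suppose that $t_1$ and $t_2$ are algebraically independent. Choose a line $z=sz^0$ on which $a_d$ is not identically zero. Restriction to this line extends to a homomorphism $\gamma$ from the integral closure of $\C[[z]]$ in an algebraic closure of $K$ to the ring of Puiseux series in $s$. For a suitable root $\lambda$ of $s$, the $\gamma(t_i)$ lie in $\C\langle\lambda\rangle$ and have finite positive orders $\nu_i$.

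Choose $x$, $y$ with $x^{\nu_1}=t_1$ and $y^{\nu_2}=t_2$, and set $A=\C[[z]][t_1,\ldots,t_d,x,y]$. Then $\gamma:A\to\C[[\lambda]]$ is a local homomorphism, and $\gamma(x)$, $\gamma(y)$ are algebraic series of order one. So there is $\phi\in\C\langle X\rangle$ of order one such that $\eta=\phi(y)$ satisfies $\gamma(\eta)=\gamma(x)$. By algebraic independence, $\eta\neq x$.

For $U=\exp$ and $V=\exp\circ\,\phi$, Taylor's formula gives
\begin{equation}\label{taylor}
U(x)-V(y)-(x-\eta)U(x)=(x-\eta)^2q,
\end{equation}
where $q$ is a convergent series in $x,y$. By Weierstrass division, $q$ is a polynomial in $x,y$ with coefficients in $\C\{z\}$. Moreover $U(x)=\sum_{j<\nu_1}x^ju_j(t_1)$ and $V(y)=\sum_{j<\nu_2}y^jv_j(t_2)$ with convergent $u_j$, $v_j$. Since $x,y,\eta\in k_A$, Lemma \ref{transfer} gives a solution of \eqref{taylor} with $U,V\in\C\langle X\rangle$, $U(0)=1$ and $q\in A$.

Applying $\gamma$ to \eqref{taylor} gives $V=U\circ\phi$. Hence $U(x)-V(y)\equiv(x-\eta)U'(x)$ modulo $(x-\eta)^2A$. Dividing \eqref{taylor} by $x-\eta$, we obtain $U'(x)-U(x)\in(x-\eta)A$. Applying $\gamma$ again gives $U'=U$. So $U=\exp$, which is not algebraic.
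\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Lemma \ref{web}, the $a_j$ are algebraic over $\C(t)$, so they lie in $K_0=K\cap T$. In particular $a_d=\psi(t)^\nu$ for some $\nu\geq1$ and some $\psi\in\C\langle X\rangle$ of order one. The extension $\C((a_d))\subset T$ is cyclic. Its automorphisms are the substitutions by the algebraic germs $\psi^{-1}(\epsilon\psi)$, $\epsilon^\nu=1$. Let $G$ be the group of those germs that fix the intermediate field $K_0$. As $P$ is irreducible in $K_0[X]$, its roots are the $\alpha(t)$, $\alpha\in G$.

We claim that $G$ equals $\ovl G=\{\ovl\alpha\mid\alpha\in G\}$. If not, take $\alpha\in G\setminus\ovl G$. The derivative at $0$ maps both groups onto the group of $d$-th roots of unity. So there is $\beta\in\ovl G$ such that $\sigma=\alpha\circ\beta$ is tangent to the identity, and $\sigma$ is not the identity. Let $r$ and the convergent solution $w=(u,v)$ be given by Proposition \ref{diff}. Set $w_1=w\circ\alpha$ and $w_2=(u_2,v_2)=w_1\circ\beta$. In $A=\C[[z]][t_1,\ldots,t_d]$ we have
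$$w_1(t)=w(\alpha(t)),\qquad\ovl w_2(t)=\ovl w_1(\ovl\beta(t)),\qquad u(t)u_2(t)-r(t)=v_2(t)-v(t).$$
Here $\alpha(t)$ and $\ovl\beta(t)$ are among the $t_i$, and $r(t)\in k_A$. By Lemma \ref{transfer}, these relations are also satisfied by algebraic series $w$, $w_1$, $w_2$. The first two give $w_2=w\circ\sigma$, and the third is then \eqref{eqd}. This contradicts Proposition \ref{diff}.

So $G=\ovl G$, and $a_d=\pm\prod_{\alpha\in G}\alpha(t)$ is a nonconstant real element of $\C\langle z\rangle$.
\end{proof}

\section{Example}
We finally show that multivalued first integrals can obstruct algebraic equivalence itself. For $(a,b)\in\R^2$, let $M_{a,b}\subset\C^2_{z,w}$ be the germ at the origin defined by
\begin{equation}\label{hyp}
\xi_0^2\xi_2=\xi_1^3+a\xi_1\xi_2^2+b\xi_2^3,\qquad(\xi_0,\xi_1,\xi_2)=(\im z,\ \im\ovl w,\ \im(z\ovl w)).
\end{equation}
Let $E_{a,b}$ be the smooth locus of the projective cubic $Y^2Z=X^3+aXZ^2+bZ^3$, with origin $[0:1:0]$. It is an algebraic group defined over $\R$: the additive group if $a=b=0$, and a torus or an elliptic curve otherwise.

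\begin{thm}\label{cubic}
The $M_{a,b}$ are irreducible germs of real algebraic hypersurfaces, and they are all biholomorphically equivalent. The germs $M_{a,b}$ and $M_{a',b'}$ are algebraically equivalent if and only if $E_{a,b}$ and $E_{a',b'}$ are isogenous over $\R$. In particular, the biholomorphic class of $M_{0,0}$ contains a continuum of algebraic classes.
\end{thm}

Levi-flat hypersurfaces swept out by real families of lines are studied in \cite{Le}. The biholomorphisms below come from the classical linearization of the web dual to a cubic by its group law.

\begin{proof}
In the chart $x=X/Y$, $y=Z/Y$, the cubic $E=E_{a,b}$ is $y=x^3+axy^2+by^3$. We identify a small $(z,w)$ with the line $y=zx+w$. This line meets $E$ in three points, counted with multiplicity, all close to the origin.

We claim that \eqref{hyp} holds if and only if one of these points is real. If $\xi_0\neq0$, this is clear, since the only real point of the line is $(\xi_1/\xi_0,\xi_2/\xi_0)$. If $\xi_0=0$, then \eqref{hyp} reads $\xi_1^3(1+az^2+bz^3)=0$, that is, $\xi_1=0$. For $\xi_1=0$ the line is real and one of the three points is real. For $\xi_1\neq0$ the line has no real point in the chart. This proves the claim.

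Let $\exp_E:\C\to E$ be the exponential map, normalized to commute with conjugation, and set $\phi_E=x\circ\exp_E$. Let $V=\{s\in\C^3\mid s_1+s_2+s_3=0\}$. For small $s\in V$, the three points $\exp_E(s_i)$ are cut out by a line $\pi_E(s)$. The map $\pi_E$ is holomorphic, as the slope of this line is a divided difference. It induces an injective holomorphic germ from $V/\mathfrak S_3\simeq\C^2$ to $\C^2$, hence a biholomorphism. By the claim,
$$M_{a,b}=\pi_E(\{s\in V\mid s_1\in\R\}).$$
So $M_{a,b}$ is irreducible of dimension $3$, and its biholomorphic class does not depend on $(a,b)$.

Next we find the automorphisms $H=(H_1,H_2)$ of $M_{0,0}$. This germ is parametrized by $w=t^3-zt$, $t\in\R$, and $t=\xi_1/\xi_0$. So the normalization of $R$ is $\C[[t,z,z^*]]$, and $T=\C((t))$ by Lemma \ref{param}. The automorphism of this ring induced by $H$ sends $t$ to a real element algebraic over $K$. This element lies in $T$, so it is $u(t)$ with $u\in X\R[[X]]$. The same argument for $H^{-1}$ shows that $u'(0)\neq0$.

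We have $u(t)^3-H_1u(t)-H_2=0$. The same relation holds when $t$ is replaced by any of its conjugates $s_1$, $s_2$, $-s_1-s_2$ over $K$. We obtain three distinct roots of $X^3-H_1X-H_2$, so
$$u(s_1)+u(s_2)+u(-s_1-s_2)=0.$$
Applying $\partial^2/\partial s_1\partial s_2$ gives $u(X)=\lambda X$ with $\lambda\in\R^*$, and $H=(\lambda^2z,\lambda^3w)$.

Set $E'=E_{a',b'}$. It follows that the biholomorphisms from $M_{a,b}$ to $M_{a',b'}$ are exactly the maps $H_\lambda$, $\lambda\in\R^*$, defined by $H_\lambda(\pi_E(s))=\pi_{E'}(\lambda s)$. The components of $\pi_E(s)$ and the pair $(\phi_E(s_1),\phi_E(s_2))$ generate fields with the same algebraic closure, and similarly for $E'$. Hence $H_\lambda$ is algebraic if and only if $\phi_{E'}(\lambda s_1)$ is algebraic over $\C(\phi_E(s_1))$. This means that the subgroup
$$\{(\exp_E(s_1),\exp_{E'}(\lambda s_1))\mid s_1\in\C\}\subset E\times E'$$
has a Zariski closure of dimension one. Such a closure is a subgroup defined over $\R$ and isogenous to both factors. Conversely, the differential of a real isogeny provides such a $\lambda$.

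Finally, every real number is the $j$-invariant of some $E_{a,b}$, while an isogeny class contains only countably many $j$-invariants.
\end{proof}

\end{document}
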